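\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{df}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{desc}{Descent Lemma}

\newcommand{\OO}{\mathcal O}
\newcommand{\BB}{\mathcal B}
\newcommand{\PP}{\mathcal P}
\newcommand{\II}{\mathcal I}
\newcommand{\NN}{\mathcal N}
\newcommand{\Sh}{\mathcal S}
\newcommand{\GG}{\mathcal G}

\title{The singular Frobenius theorem\\ in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\omega_1,\dots,\omega_q$ be an integrable Pfaffian system on a germ of
smooth variety, or of complete intersection, in characteristic $p>0$. Assume
that its singular set has codimension at least $3$. We prove the analogue of
Malgrange's theorem: if the system is $p$-closed, then it is generated by $q$
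exact forms. For a single form on a henselian factorial germ, we also treat the
case where $p$-closedness fails. Up to a unit, the form equals
$df+a(f)\gamma$, where $\gamma$ is closed and the coefficients of the
polynomial $a$ are $p$-th powers. It is therefore induced by a nonsingular
foliation, a property that can fail for systems of rank $q\geq 5$. As an
application, every normal purely inseparable cover of degree $p$ of a smooth
variety is locally of the form $w^p=G$, provided that it is regular in
codimension $2$.
\end{abstract}

\section{Introduction}

Let $\omega_1,\dots,\omega_q$ be an integrable system of holomorphic $1$-forms
at the origin of $\mathbb C^n$. Malgrange's Frobenius theorem with
singularities asserts that, if $\omega_1\wedge\dots\wedge\omega_q$ vanishes only
in codimension $\geq 3$, then the system is generated by $q$ exact forms
(\cite{Ma1}, \cite{Ma2}). Cerveau and Lins Neto carried the case $q=1$ over to
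a class of singular spaces, which includes complete intersections with small
singular locus (\cite{CL}). In this paper we determine what becomes of these
theorems in characteristic $p$.

Malgrange's proof builds an infinite Godbillon--Vey sequence and divides by
every positive integer along the way, so it breaks down at the $p$-th step. The
statement must change too, since a nonsingular foliation need not have first
integrals other than $p$-th powers. Nonsingular $p$-closed foliations do have
enough of them (\cite{Se}, \cite{Ek}), and a foliation of codimension one that
is not $p$-closed is defined by a closed rational form (\cite{CLLPT}, Theorem
6.2; see also \cite{MP}). These results give no normal form at a singular
point. The closest earlier result is a global one, due to Fassarella, Mendson,
dos Santos and Touzet: a foliation of codimension one on $\mathbb P^n$ with
singular set of codimension $\geq 3$ is defined by a closed homogeneous form,
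which is exact if and only if there is an invariant hypersurface (\cite{FMST},
Theorem 1.6). To our knowledge, the local problem has remained open. Its answer
is different, as a germ need not be defined by a closed regular form.

Let us fix an algebraically closed field $k$ of characteristic $p>0$. Let
$\Lambda$ be the local ring of $k[x_1,\dots,x_m]$ at the origin, or its
henselization, or its completion. We work on the spectrum of
$$R=\Lambda/(g_1,\dots,g_s),$$
where $g_1,\dots,g_s$ is a regular sequence, possibly empty. This covers all
germs of smooth varieties. We write $n=m-s$, and $R^p$ for the subring of
$p$-th powers. A monomial is \emph{reduced} if all its exponents are $<p$.

\begin{df}
The singular set $Z$ of a system of $1$-forms $\omega_1,\dots,\omega_q$ is the
set of points where $\operatorname{Spec}R$ is not regular or
$\omega_1\wedge\dots\wedge\omega_q$ vanishes. The system has small
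singularities if $Z$ is empty or has codimension $\geq 3$ in
$\operatorname{Spec}R$.
\end{df}
In this case $R$ is normal, and we regard all forms and sheaves as defined on
$U=\operatorname{Spec}R\setminus Z$. A local vector field $v$ is \emph{tangent}
if $\omega_\alpha(v)=0$ for all $\alpha$. A \emph{first integral} is a function
killed by all tangent vector fields. The system is called:
\begin{itemize}
\item integrable if $d\omega_\alpha\wedge\omega_1\wedge\dots\wedge\omega_q=0$
for all $\alpha$,
\item $p$-closed if it is integrable and $v^p$ is tangent whenever $v$ is.
\end{itemize}
A system of exact forms is always $p$-closed. Our first theorem is the converse.

\begin{thm}\label{main1}
Let $\omega_1,\dots,\omega_q$ be a $p$-closed system with small singularities.
Then there exist $f_1,\dots,f_q\in R$ and $(u_{\alpha\beta})\in GL_q(R)$ such
that:
$$\omega_\alpha=\sum_\beta u_{\alpha\beta}\,df_\beta .$$
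Moreover the reduced monomials in $f_1,\dots,f_q$ form a basis of the ring of
first integrals over $R^p$. In particular this ring is a complete intersection.
\end{thm}
Over $\mathbb C$, Malgrange's conclusion amounts to saying that the system is
the pull-back of a nonsingular one. This formulation remains meaningful without
$p$-closedness. It holds for $q=1$, with an explicit normal form.

\begin{thm}\label{main2}
Assume that $R$ is henselian and factorial, for instance
$R=k[[x_1,\dots,x_m]]$. Let $\omega$ be an integrable $1$-form with small
singularities. Then there exist a unit $u$, elements $f,c_1,\dots,c_m$ of $R$
and a polynomial $a\in R^p[T]$ of degree $<p$ such that:
$$\omega=u\,\bigl(df+a(f)\,\gamma\bigr),\qquad
\gamma=\sum_i c_i^p\,x_i^{p-1}dx_i .$$
\end{thm}
Lift the $c_i$ to $\Lambda$ and the coefficients of $a$ to $\Lambda^p$. Since
$\gamma$ is closed, $dT+a(T)\gamma$ is a nonsingular integrable form on
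$\operatorname{Spec}\Lambda[T]$, and $\omega/u$ is its pull-back by $T=f$. The
formula resembles the known normal form of a nonsingular vector field
(\cite{Mc}, II.1.6). Recall that $R$ is factorial as soon as it is regular in
codimension $3$ (\cite{Gr}, XI, 3.14).

Theorem \ref{main1} also gives a purity statement for inseparable covers.

\begin{cor}\label{covers}
{\rm (i)} Let $A$ be a ring of the same kind as $R$, factorial and regular in
codimension $2$. Let $B$ be its normalization in a purely inseparable extension
of degree $p$. If $B$ is regular in codimension $2$, then $B=A[w]/(w^p-G)$ for
some $G\in A$.

{\rm (ii)} Let $V$ be a smooth projective complete intersection of dimension
$\geq 3$, and $\pi:Y\to V$ a finite purely inseparable morphism of degree $p$.
If $Y$ is normal and regular in codimension $2$, then $Y$ is the cover $w^p=G$,
for a homogeneous form $G$ of degree divisible by $p$.
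\end{cor}
Part (ii) may be compared with Lazarsfeld's theorem that smooth triple covers
of $\mathbb P^n_{\mathbb C}$ embed in a line bundle for $n\geq 4$ (\cite{La}).
Here no relation between degree and dimension is needed.

The examples of the last section mark the limits of these statements.
Codimension $2$ does not suffice for odd $p$. Theorem \ref{main1} does not
extend to foliations whose conormal module is not free. Finally, for every
$q\geq 5$ there is an integrable system with small singularities that is not
induced by a nonsingular one. We do not know whether this can happen for
$2\leq q\leq 4$.

\section{Description of the first integrals on the regular locus}

Let $\OO$ be the structure sheaf of $U$, and $\OO^p\simeq\OO$ its subsheaf of
$p$-th powers. As $R$ is Cohen--Macaulay, $H^i_Z(R)=0$ for $i\leq 2$. Hence:
\begin{equation}\label{depth}
\Gamma(U,\OO)=R,\qquad H^1(U,\OO)=0,
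\end{equation}
and similarly for $\OO^p$. By the Jacobian criterion there is an exact sequence
$0\to\OO^s\to\OO^m\to\Omega^1\to 0$ of locally free sheaves. By (\ref{depth}),
every $1$-form on $U$ is therefore an $R$-linear combination of the $dx_i$.
Local functions $z_1,\dots,z_n$ whose differentials form a basis of $\Omega^1$
will be called \emph{coordinates}. Their reduced monomials form a basis of
$\OO$ over $\OO^p$ (\cite{Ty}).

We shall use two classical formulas. If $P,Q$ are operators in characteristic
$p$ and the operators $(\operatorname{ad}P)^jQ$, $j\geq 0$, commute with one
another, then Jacobson's formula reads:
\begin{equation}\label{jac}
(P+Q)^p=P^p+Q^p+(\operatorname{ad}P)^{p-1}Q .
\end{equation}
The Cartier operator $C$ acts on closed $1$-forms. It kills exact forms, sends
$c^px^{p-1}dx$ to $c\,dx$, and satisfies (see \cite{Se}):
\begin{equation}\label{cart}
\bigl((C\gamma)(v)\bigr)^p=\gamma(v^p)-v^{p-1}(\gamma(v)).
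\end{equation}

\begin{prop}\label{jets}
Let $\BB$ be the sheaf of first integrals of a $p$-closed system with small
singularities. Then $\BB$ is locally free over $\OO^p$, and there is an
isomorphism of $\OO$-algebras on $U$:
$$\OO\otimes_{\OO^p}\BB\simeq\OO[t_1,\dots,t_q]/(t_1^p,\dots,t_q^p).$$
\end{prop}
We begin with two known lemmas (see \cite{Ka}, \S 5, and \cite{Ek}), whose
short proofs we recall.

\begin{lem}\label{taylor}
Let $S$ be a ring of characteristic $p$ and $z_1,\dots,z_r\in S$. Let
$\nabla_1,\dots,\nabla_r$ be commuting derivations of $S$ with
$\nabla_iz_j=\delta_{ij}$ and $\nabla_i^p=0$. Then the reduced monomials in the
$z_i$ form a basis of $S$ over $\bigcap_i\ker\nabla_i$.
\end{lem}
\begin{proof}
Let $r=1$. If $\nabla^{j+1}b=0$ with $j<p$, then $b-z^j\nabla^j(b)/j!$ is
killed by $\nabla^j$. By induction on $j$, the monomials span $S$. They are
independent, as one sees by applying $\nabla^j$ to a relation of degree $j$. In
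general, $\ker\nabla_1$ contains $z_2,\dots,z_r$ and is stable under
$\nabla_2,\dots,\nabla_r$, so we conclude by induction on $r$.
\end{proof}

\begin{lem}\label{local}
Let $\NN\subset\Omega^1$ be the subbundle spanned by a $p$-closed system. Near
any point of $U$, there exist first integrals $h_1,\dots,h_q$ whose
differentials form a basis of $\NN$, and whose reduced monomials form a basis
of $\BB$ over $\OO^p$.
\end{lem}
\begin{proof}
Choose functions $z_{q+1},\dots,z_n$ whose differentials complete the
$\omega_\alpha$ to a basis of $\Omega^1$. Let $\nabla_{q+1},\dots,\nabla_n$ be
the tangent fields with $\nabla_iz_j=\delta_{ij}$. The fields
$[\nabla_i,\nabla_j]$ and $\nabla_i^p$ are tangent and kill all the $z_l$, so
they vanish. By lemma \ref{taylor}, $\OO=\BB[z_{q+1},\dots,z_n]$. Thus $d\BB$
and the $dz_j$ span $\Omega^1$. Since $d\BB\subset\NN$, it follows that $d\BB$
spans $\NN$, and we pick a basis $dh_1,\dots,dh_q$ in it. In the coordinates
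$(h,z)$ we have $\nabla_j=\partial/\partial z_j$, which gives the last claim.
\end{proof}

\begin{proof}[Proof of proposition \ref{jets}]
Set $\PP=\OO\otimes_{\OO^p}\BB$, and let $\II$ be the kernel of the
multiplication map $\PP\to\OO$. We first compute the graded algebra of the
$\II$-adic filtration. By lemma \ref{local}, $\PP$ is locally the truncated
polynomial algebra on the elements $1\otimes h_\alpha-h_\alpha\otimes 1$. These
generate $\II$ and their $p$-th powers are zero. The map
$r\otimes b\mapsto r\,db$ is defined on all of $U$ and sends them to the
$dh_\alpha$. So it induces an isomorphism $\II/\II^2\simeq\NN$. A linear change
of variables preserves the ideal generated by their $p$-th powers. Using the
global basis $\omega_1,\dots,\omega_q$ of $\NN$, we get on $U$:
$$\bigoplus_j\II^j/\II^{j+1}\simeq
\OO[t_1,\dots,t_q]/(t_1^p,\dots,t_q^p).$$
In particular each $\II^j/\II^{j+1}$ is free. As $\II$ is nilpotent,
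(\ref{depth}) gives $H^1(U,\II^2)=0$. So each $\omega_\alpha$ is the leading
term of a global section of $\II$, whose $p$-th power is zero. Sending
$t_\alpha$ to this section defines a morphism of filtered algebras. It is an
isomorphism because it is so on graded algebras.
\end{proof}

\section{The descent lemma}

Proposition \ref{jets} describes $\BB$ only after pull-back by Frobenius, and
only outside $Z$. The next lemma removes both restrictions. It is the last step
in the proofs of both theorems.

\begin{desc}
Let $\BB$ be any sheaf of commutative $\OO^p$-algebras on $U$, locally free
over $\OO^p$, such that
$\OO\otimes_{\OO^p}\BB\simeq\OO[t_1,\dots,t_q]/(t_1^p,\dots,t_q^p)$ as
$\OO$-algebras. Then there exist $y_1,\dots,y_q$ in $B=\Gamma(U,\BB)$ whose
reduced monomials form a basis of $B$ over $R^p$, and of $\BB$ over $\OO^p$.
\end{desc}
When $R$ is singular, it is not flat over $R^p$. We therefore pass to a
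nilpotent thickening of $R$ that is flat over $R^p$, and lift the generators to
it.

\begin{proof}
Since $R$ is reduced, $R^p=\Lambda^p/(g_1^p,\dots,g_s^p)$. Set:
$$\widetilde R=\Lambda/(g_1^p,\dots,g_s^p)=\Lambda\otimes_{\Lambda^p}R^p .$$
This is a local ring with residue field $k$, finite and free over $R^p$. The
kernel $\mathfrak n$ of $\widetilde R\to R$ is nilpotent. As the $g_i$ form a
regular sequence, $\mathfrak n^j/\mathfrak n^{j+1}$ is a free $R$-module, with
basis the reduced monomials of degree $j$ in the $g_i$.

Consider the sheaf $\widetilde\PP=\widetilde R\otimes_{R^p}\BB$ on $U$. It is
locally free of rank $p^q$ over
$\widetilde\OO=\widetilde R\otimes_{R^p}\OO^p$, and we have:
$$\Gamma(U,\widetilde\OO)=\widetilde R,\qquad
\Gamma(U,\widetilde\PP)=\widetilde R\otimes_{R^p}B .$$
Each quotient $\mathfrak n^j\widetilde\PP/\mathfrak n^{j+1}\widetilde\PP$ is a
sum of copies of $\OO\otimes\BB$, hence is free over $\OO$. By (\ref{depth}),
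$H^1(U,\mathfrak n\widetilde\PP)=0$. So the $t_\alpha$ lift to global sections
$\tau_\alpha$ of $\widetilde\PP$. Their reduced monomials form a basis of
$\widetilde\PP$, because they do so modulo the nilpotent ideal $\mathfrak n$.
Taking global sections, we see that they form a basis of
$\widetilde R\otimes B$ over $\widetilde R$.

As an $R^p$-module, $B$ is a direct summand of $\widetilde R\otimes B$. It is
therefore finite and free, of rank $p^q$. Let $\mathfrak m'$ be the maximal
ideal of $R^p$. Since $k$ is perfect, the reduction of $\widetilde R\otimes B$
modulo the maximal ideal of $\widetilde R$ is $B/\mathfrak m'B$. Choose
$y_\alpha\in B$ with the same image as $\tau_\alpha$ in this algebra. By
Nakayama's lemma, the reduced monomials in the $y_\alpha$ form a basis of $B$.
They form a basis of $\BB$ as well, since $U$ is quasi-affine and so $\BB$ is
the sheaf associated with $B$.
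\end{proof}

\section{Proof of theorem \ref{main1}}

Let $\BB$ be the sheaf of first integrals. By proposition \ref{jets} and the
descent lemma, there exist first integrals $f_1,\dots,f_q\in\Gamma(U,\OO)=R$
whose reduced monomials form a basis of $\BB$ and of $B=\Gamma(U,\BB)$. Thus:
$$B\simeq R^p[T_1,\dots,T_q]/(T_1^p-f_1^p,\dots,T_q^p-f_q^p),$$
which is a complete intersection. Every element of $d\BB$ is a combination of
the $df_\alpha$. By lemma \ref{local}, the $df_\alpha$ span $\NN$, so they form
a basis of it. The two bases $(\omega_\alpha)$ and $(df_\alpha)$ differ by an
invertible matrix with entries in $\Gamma(U,\OO)=R$. \qed

\begin{proof}[Proof of corollary \ref{covers}]
(i) Write $A=R^p$, where $R$ is a copy of $A$, and let $K$ be the fraction
field of $R$. The given extension is $K^p(h)$ for some $h\in K$ with $dh\neq0$,
and $B=R\cap K^p(h)$. On the regular locus of $R$, the forms proportional to
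$dh$ make up a reflexive sheaf of rank one. As $R$ is factorial, it is
generated by one form $\omega$. This form is $p$-closed and its ring of first
integrals is $B$.

Let $\mathfrak p$ be a prime of height $\leq2$. The rings
$R_{\mathfrak p}\supset B_{\mathfrak p}$ are regular and $B_{\mathfrak p}$
contains $R_{\mathfrak p}^p$. By the theorem of Kimura and Niitsuma
(\cite{KN}), the finite extension $R_{\mathfrak p}/B_{\mathfrak p}$ has a
$p$-basis. Hence $\Omega^1_{R_{\mathfrak p}/B_{\mathfrak p}}$ is free of rank
$n-1$. The kernel of
$\Omega^1_{R_{\mathfrak p}}\to\Omega^1_{R_{\mathfrak p}/B_{\mathfrak p}}$ is
then a direct summand of rank one, made of forms proportional to $dh$. So it is
$R_{\mathfrak p}\,\omega$, and $\omega$ does not vanish at $\mathfrak p$.
Therefore $\omega$ has small singularities and theorem \ref{main1} applies.

(ii) Let $A$ be the homogeneous coordinate ring of $V$, with irrelevant ideal
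$A_+$, and let $B=\bigoplus_jH^0(Y,\pi^*\OO_V(j))$. Then $B$ is the
normalization of $A$ in a purely inseparable extension of degree $p$. It is
regular in codimension $2$, since the punctured cone is a $\mathbb G_m$-bundle
over $Y$. The local ring of $A$ at the vertex is a complete intersection,
regular in codimension $3$, hence factorial. By (i),
$B/A_+B\simeq k[T]/(T^p)$. The maximal ideal of this graded algebra is
principal, so it has a homogeneous generator. Lift it to a homogeneous
$w\in B$. By the graded Nakayama lemma $B=A[w]$, and $G=w^p$ lies in $A$
because $A$ is normal.
\end{proof}

\section{Proof of theorem \ref{main2}}

If $\omega$ is $p$-closed, theorem \ref{main1} gives the result with $a=0$. We
assume from now on that it is not. We construct a flat connection on the
algebra
$$\Sh=\OO[t]/(t^p),$$
correct it so that its $p$-curvature vanishes, and apply the descent lemma to
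its horizontal sections. Since $d(t^p)=0$, the operator $\partial_t$ is a
derivation of $\Sh$, and the module of differentials of $\Sh$ is
$(\Sh\otimes\Omega^1)\oplus\Sh\,dt$.

\subsection{Truncated Godbillon--Vey sequences}

An \emph{unfolding} of $\omega$ is an element $W=\sum_{j<p}t^j\eta_j$ of
$\Sh\otimes\Omega^1$ with $\eta_0=\omega$. Letting $d$ act on the coefficients,
we define its curvature by:
$$K=dW-W\wedge\partial_tW=\sum_{l<p}K_lt^l,\qquad
K_l=d\eta_l-\sum_{i+j=l+1}j\,\eta_i\wedge\eta_j .$$
The form $dt+W$ is integrable if and only if $K=0$. We then say that $W$ is
\emph{flat}. The first lemma is a version of the division lemma of de Rham and
Saito (\cite{Sa}).

\begin{lem}\label{div}
If $\beta\in\Gamma(U,\Omega^2)$ and $\omega\wedge\beta=0$, then
$\beta=\omega\wedge\eta$ for some $\eta\in\Gamma(U,\Omega^1)$.
\end{lem}
\begin{proof}
As $\omega$ has no zero on $U$, such a form $\eta$ exists locally and is unique
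modulo $\OO\omega$. The obstruction to patching lies in $H^1(U,\OO)=0$.
\end{proof}

\begin{lem}\label{kernel}
Let $L:\OO\to\Omega^2$ be the $\OO^p$-linear map
$L(b)=db\wedge\omega-b\,d\omega$. Then $\ker L$ is a free $\OO^p$-module of
rank $\leq 1$.
\end{lem}
\begin{proof}
If $b,b'$ are nonzero sections of $\ker L$, then $d(b/b')\wedge\omega=0$. As
$\omega$ is not $p$-closed, it is not proportional to a nonzero exact form. So
$d(b/b')=0$ and $b/b'$ is a $p$-th power. Thus $\ker L$ has rank $\leq1$. Being
the kernel of a map of locally free sheaves, it is reflexive. It is free
because $R^p\simeq R$ is factorial.
\end{proof}

\begin{lem}\label{flat}
The form $\omega$ has a flat unfolding on $U$.
\end{lem}
\begin{proof}
We first run the algorithm of \cite{Ma1} as far as the characteristic allows.
By lemma \ref{div}, we can choose $\eta_1$ with $d\omega=\omega\wedge\eta_1$,
that is $K_0=0$. Let $1\leq l\leq p-2$, and assume that $\eta_1,\dots,\eta_l$
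are chosen with $K_0=\dots=K_{l-1}=0$. Differentiating the definition of $K$
gives:
$$dK=W\wedge\partial_tK-K\wedge\partial_tW .$$
The coefficient of $t^{l-1}$ yields $l\,\omega\wedge K_l=0$. The form
$\eta_{l+1}$ enters $K_l$ only through the term
$-(l+1)\,\omega\wedge\eta_{l+1}$. As $l$ and $l+1$ are prime to $p$, lemma
\ref{div} lets us choose it so that $K_l=0$. We obtain an unfolding $W$ with
$K=K_{p-1}t^{p-1}$.

We are still free to add $b\,\omega$ to $\eta_{p-1}$. This does not affect
$K_0,\dots,K_{p-2}$. The terms of $K_{p-1}$ containing $\eta_{p-1}$ add up to
$d\eta_{p-1}+2\eta_1\wedge\eta_{p-1}$, also when $p=2$. So $K_{p-1}$ changes by
$d(b\omega)-2b\,d\omega=L(b)$, and we have to solve:
\begin{equation}\label{last}
K_{p-1}+L(b)=0 .
\end{equation}

Let us solve this equation locally. Take coordinates $z_1,\dots,z_n$ such that
$e=\omega(\partial_1)$ is invertible, where $\partial_1=\partial/\partial z_1$.
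The truncated Taylor expansion
$$\tau(h)=\sum_{j<p}\frac{\partial_1^j(h)}{j!}\Bigl(\frac te\Bigr)^j$$
is a ring homomorphism $\OO\to\Sh$. The form $\tau^*\omega$ is integrable and
congruent to $dt+\omega$ modulo $t$. After division by its coefficient of $dt$,
it becomes $dt+W'$ for a flat unfolding $W'=\sum t^j\eta'_j$.

Suppose that $\eta'_j=\eta_j$ for $j<l$, where $1\leq l\leq p-1$. The
coefficient $K_{l-1}$ vanishes for both unfoldings, so
$l\,\omega\wedge(\eta'_l-\eta_l)=0$. Hence $\eta'_l=\eta_l+b\,\omega$ for a
local function $b$. If $l\leq p-2$, substitute $t+bt^{l+1}/(l+1)$ for $t$ in
$dt+W'$, and divide by $1+bt^l$. We get a new flat unfolding, congruent to
$W'-bt^l\omega$ modulo $t^{l+1}$, so it agrees with $W$ up to order $l$. When
we reach $l=p-1$, the function $b$ is a local solution of (\ref{last}).

Two local solutions differ by a section of $\ker L$. By lemma \ref{kernel} and
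(\ref{depth}), $H^1(U,\ker L)=0$. Therefore (\ref{last}) has a solution on $U$.
\end{proof}

\subsection{Correction of the $p$-curvature}

Fix a flat unfolding $W$. For a local vector field $v$ on $U$, consider the
derivation $\nabla_v=v-W(v)\partial_t$ of $\Sh$. Since
$[\nabla_v,\nabla_{v'}]-\nabla_{[v,v']}=-K(v,v')\partial_t$, this is a flat
connection. Let $\GG$ be the $\OO^p$-module of derivations $b\,\partial_t$,
with $b\in\Sh$, that commute with all the $\nabla_v$.

\begin{lem}\label{sym}
There is a global section $D$ of $\GG$, possibly zero, with $\GG=\OO^pD$.
\end{lem}
\begin{proof}
Write $b=\sum b_jt^j$. The derivation $b\,\partial_t$ lies in $\GG$ if and only
if:
$$db-(\partial_tb)\,W+b\,\partial_tW=0 .$$
So $\GG$ is reflexive. The constant term of this equation is
$db_0-b_1\omega+b_0\eta_1=0$, and its wedge product with $\omega$ gives
$L(b_0)=0$. If $b_0=\dots=b_{l-1}=0$ with $1\leq l<p$, the coefficient of
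$t^{l-1}$ gives $l\,b_l\,\omega=0$, so $b_l=0$. Thus $b\,\partial_t\mapsto b_0$
embeds $\GG$ in $\ker L$. Hence $\GG$ has rank $\leq1$, and it is free by
factoriality.
\end{proof}

We now twist $\nabla$ by a closed form. Twists of this kind are familiar from
the local form of the Cartier transform (\cite{OV}).

\begin{lem}\label{twist}
There is a form $\gamma=\sum c_i^px_i^{p-1}dx_i$, with $c_i\in R$, such that
the connection $\nabla'_v=\nabla_v+\gamma(v)D$ is flat and has zero
$p$-curvature.
\end{lem}
\begin{proof}
The $p$-curvature $\psi(v)=\nabla_v^p-\nabla_{v^p}$ is additive in $v$ and
satisfies $\psi(hv)=h^p\psi(v)$ (\cite{Ka}, 5.2). In coordinates,
$\psi(\partial_i)=\nabla_{\partial_i}^p$ is an $\OO$-linear derivation
commuting with all the $\nabla_{\partial_j}$. So $\psi$ takes its values in
$\GG$. The derivation $D^p$ also lies in $\GG$. By lemma \ref{sym}, there exist
$\lambda\in R$ and a $1$-form $\theta$ on $U$ such that:
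$$\psi(v)=\theta(v)^pD,\qquad D^p=\lambda^pD .$$
Write $\theta=\sum\theta_i\,dx_i$ with $\theta_i\in R$.

For any closed form $\gamma$, the connection $\nabla'$ is flat, because $D$ is
$\OO$-linear and commutes with $\nabla$. By (\ref{jac}) and (\ref{cart}), its
$p$-curvature is:
$$\psi(v)+\gamma(v)^pD^p+\bigl(v^{p-1}(\gamma(v))-\gamma(v^p)\bigr)D
=\bigl((\theta+\lambda\gamma-C\gamma)(v)\bigr)^pD .$$
The form $\gamma=\sum c_i^px_i^{p-1}dx_i$ is closed, and
$C\gamma=\sum c_i\,dx_i$. So it suffices to solve the equations:
$$c_i-\lambda x_i^{p-1}c_i^p=\theta_i .$$
Modulo the maximal ideal, each of them has a simple root. This root lifts to
$R$, since $R$ is henselian.
\end{proof}

\subsection{The normal form}

Let $\BB\subset\Sh$ be the $\OO^p$-algebra of horizontal sections of $\nabla'$.
In coordinates, the derivations $\nabla'_{\partial_i}$ satisfy the assumptions
of lemma \ref{taylor}. Hence $\BB$ is locally free and
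$\OO\otimes_{\OO^p}\BB\simeq\Sh$. By the descent lemma, there is a global
section $y$ of $\BB$ such that $1,y,\dots,y^{p-1}$ is a basis of $\BB$ over
$\OO^p$, and therefore of $\Sh$ over $\OO$.

In particular $t$ is a polynomial in $y$ with coefficients in $R$. Applying
$\partial_t$ to this relation shows that $\partial_ty$ is a unit. Moreover $D$
commutes with $\nabla'$, so $D(y)$ is horizontal. Thus $D(y)=a(y)$ for some
$a\in R^p[T]$ of degree $<p$. The equation $\nabla'y=0$ now reads:
$$dy+a(y)\,\gamma=(\partial_ty)\,W .$$
Set $t=0$, and let $f$ and $u^{-1}$ be the constant terms of $y$ and
$\partial_ty$. We find $\omega=u\,(df+a(f)\gamma)$. \qed

\section{Some examples}

In this section $R$ is a ring of formal power series. We fix an integer
$e\geq2$ prime to $p$, and set $f=x_1^e+x_2^e+x_3^e$.

\subsection{The hypotheses of the theorems}

A form as in theorem \ref{main2} divides its differential, so $d\omega$
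vanishes wherever $\omega$ does. For odd $p$, this fails for the $p$-closed
form $x_1dx_2-x_2dx_1$. Hence neither theorem holds with a singular set of
codimension $2$.

The form $\omega=df+f\,dx_1$ on $k[[x_1,x_2,x_3]]$ is integrable and has an
isolated zero. The rational form $\omega/f$ is closed, and $C(\omega/f)=df/f$
is not proportional to it. By (\ref{cart}), $\omega$ is not $p$-closed. If
$\omega/u$ were closed for a unit $u$, then $u$ and $f$ would both lie in
$\ker L$. By lemma \ref{kernel}, $f/u$ would be a $p$-th power, which is false.
So the factor $a(f)$ cannot be dispensed with.

Consider now the coordinates $s_1,\dots,s_4$. Outside the origin, the vectors
$(s_1,\dots,s_4)$ and $(s_2,-s_1,s_4,-s_3)$ define a complex
$\OO\to\OO^4\to\OO$. Its cohomology $E$ is the null-correlation bundle, of rank
$2$. Embed $E$ as a subbundle of some $\OO^r$, and add coordinates
$z_1,\dots,z_r$. The forms $d(\sum\varepsilon_i^pz_i)$, for local sections
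$(\varepsilon_i)$ of $E$, define a $p$-closed foliation of codimension $2$. It
is nonsingular on the complement $U$ of $\{s=0\}$, a set of codimension $4$.
Its conormal bundle is the cohomology of the same complex with $s_i^p$ in place
of $s_i$. So its $H^1$ on $U$ is $R/(s_1^p,\dots,s_4^p)\neq0$. This bundle is
not free, and in particular it is not generated by two exact forms.

\subsection{A system that is not induced by a nonsingular one}

Let $N$ be the module spanned by an integrable system of rank $q$ with small
singularities. We say that it is \emph{induced by a nonsingular system} if $N$
is generated by the pull-back of a nonsingular integrable system of rank $q$,
under a local $k$-homomorphism $\varphi:R'\to R$ of power series rings. Call a
linear form $Y:N\to R$ \emph{invariant} if $v(Y(\omega))=Y(i_vd\omega)$ for all
$\omega\in N$ and all tangent fields $v$. This can be tested on generators of
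$N$, and the invariant linear forms make up an $R^p$-module.

\begin{lem}\label{obst}
Assume that $N$ is induced by a nonsingular system. Then there is an additive
map $\Psi$ from all vector fields to invariant linear forms, such that
$\Psi(hv)=h^p\Psi(v)$ for $h\in R$, and $\Psi(v)(\omega)=\omega(v^p)$ whenever
$v$ is tangent.
\end{lem}
\begin{proof}
In suitable coordinates $(s,t)$ on $R'$, the nonsingular system has a basis
$\sigma_\alpha=dt_\alpha+\sum_jW_{\alpha j}\,ds_j$. Its tangent fields
$\nabla_j=\partial/\partial s_j-\sum_\alpha W_{\alpha j}\,
\partial/\partial t_\alpha$ commute. Write
$d\sigma_\alpha=\sum_\beta\theta_{\alpha\beta}\wedge\sigma_\beta$. Evaluating
this identity on the commuting pairs $(\nabla_l,\nabla_j^p)$, we see that
$$d\bigl(\sigma_\alpha(\nabla_j^p)\bigr)
-\sum_\beta\sigma_\beta(\nabla_j^p)\,\theta_{\alpha\beta}$$
is a combination of the $\sigma_\beta$. After pull-back, this shows that
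$Y_j:\varphi^*\sigma_\alpha\mapsto\varphi(\sigma_\alpha(\nabla_j^p))$ is
invariant. We set $\Psi(v)=\sum_jc_j^pY_j$, where $c_j=v(\varphi(s_j))$.

If $v$ is tangent, then $v\circ\varphi=\sum c_j\,\varphi\circ\nabla_j$.
Associate the map $h\,\varphi\circ\nabla^I$ with the monomial $hT^I$ of the
polynomial ring $R[T_j]$. Composition with $v$ then corresponds to the operator
$v+\sum c_jT_j$. By (\ref{jac}):
$$v^p\circ\varphi=\sum_jc_j^p\,\varphi\circ\nabla_j^p
+\sum_jv^{p-1}(c_j)\,\varphi\circ\nabla_j .$$
Pairing with $\sigma_\alpha$ gives
$(\varphi^*\sigma_\alpha)(v^p)=\Psi(v)(\varphi^*\sigma_\alpha)$.
\end{proof}

Take $R=k[[x_1,x_2,x_3,y_1,y_2,y_3,z,w]]$, and write
$f_i=\partial f/\partial x_i$. Let $\Delta$ be the reduction modulo $p$ of the
integral polynomial $(f^p-\sum x_i^{ep})/p$, and let $G=\Delta+\sum f_i^py_i$.
Consider the system:
$$\omega_0=df,\qquad\omega_i=dy_i-x_i^{p-1}dx_i\quad(i=1,2,3),\qquad
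\omega_4=dz-G\,w^{p-1}dw .$$
Its singular set is $\{x_1=x_2=x_3=0\}$. It is integrable, because:
\begin{equation}\label{dG}
dG=f^{p-1}\omega_0+\sum_{i=1}^3f_i^p\,\omega_i .
\end{equation}

We first check that $G$ divides $Y(dG)$ for every invariant $Y$. The field
$\xi=\partial_w+Gw^{p-1}\partial_z$ is tangent, and $\xi^p=-G\,\partial_z$.
Invariance gives $\xi(Y(dG))=0$ and $\xi(Y(\omega_4))=w^{p-1}Y(dG)$. Applying
$\xi^{p-1}$ to the second relation, we find $Y(dG)=G\,\partial_zY(\omega_4)$.

Assume now that the map $\Psi$ of lemma \ref{obst} exists. Set
$v_i=\partial_{x_i}+x_i^{p-1}\partial_{y_i}$ and $Y=\Psi(v_1)$. The field
$v=f_2v_1-f_1v_2$ is tangent, and $\Psi(v)\equiv f_2^p\,Y$ modulo $f_1^p$. By
(\ref{cart}), $\omega_0(v^p)=0$ and $\omega_i(v^p)=-v(x_i)^p$ for $i=1,2,3$. As
$f_1$ and $f_2$ are coprime, we obtain:
$$Y(\omega_1)\equiv-1,\qquad
Y(\omega_0)\equiv Y(\omega_2)\equiv Y(\omega_3)\equiv0\pmod{f_1^p}.$$
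By (\ref{dG}), $Y(dG)$ is the product of $f_1^p$ and a unit. So $G$ divides a
power of $x_1$. This is impossible, since $G$ is neither a unit nor a multiple
of $x_1$.

Therefore this system of rank $5$ is not induced by a nonsingular one. The same
argument applies in every rank $q>5$, after adjoining new variables to $R$ and
their differentials to the system.

\end{document}
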